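\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\E}{\mathbb E}

\title{Exponentially mixing laminations in symplectic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take the product of a Hamiltonian diffeomorphism having a mixing basic set with a Hamiltonian diffeomorphism of a closed symplectic manifold of any dimension. Assuming only center bunching, we prove that for an open and dense set of real-analytic unfoldings, and for \emph{every} small parameter $\eps\neq0$, the natural measures on the resulting normally hyperbolic lamination are \emph{stably exponentially mixing}. Over a Markov measure the rate is at least $c\eps^2$, and the exponent $2$ is optimal.

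The proof turns an operator inequality for the holonomy loops into a pair of martingales, one running forward in time and one backward.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How chaotic is a typical symplectic map? In high regularity, KAM theory rules out the simplest answer: invariant tori of positive total volume persist, so the Liouville measure fails to be ergodic on open sets of maps. One therefore looks for large invariant sets away from the tori, and for measures on them with good statistical behavior.

Nassiri and Pujals \cite{NP} found such sets near the product of a horseshoe with a second symplectic map. These sets are normally hyperbolic laminations whose leaves are copies of the whole second factor. They showed that the laminations can be robustly transitive, and asked whether the natural invariant measure is ergodic. Paradela proved that transitivity is typical among real-analytic unfoldings \cite{Pa}, and then gave a partial answer to the question \cite[Theorem A]{Pb}. He obtains ergodicity for almost every small value of the parameter, provided the leaves are surfaces, the second map has a non-degenerate elliptic point, and strong domination and pinching conditions hold.

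We treat all small nonzero parameters and all dimensions, with no elliptic point and no pinching, and we replace ergodicity by stable exponential mixing.

\subsection{Direct products and their unfoldings}
Let $(M,\varpi_M)$ and $(N,\varpi_N)$ be closed real-analytic symplectic manifolds, with $N$ connected and of positive dimension. Let $\mathcal H^\omega$ be the space of real-analytic Hamiltonians on $M\times N\times[0,1]$, with the real-analytic topology. We fix a direct product $F_0=F_M\times F_N$, the time-one map of $H_0=H_M+H_N\in\mathcal H^\omega$. For $f\in\mathcal H^\omega$, the time-one map of $H_0+\eps f$ is denoted by $F_{\eps,f}$. Our only hypothesis is the following.

\begin{itemize}
\item[{[H]}] $F_M$ has a topologically mixing basic set $\Lambda$ which is not a point. There are constants $C$ and $\lambda_0<1\le\nu_0$ with $\lambda_0\nu_0^2<1$ such that, for $n\ge0$,
\[
\|DF_M^n|_{E^s_\Lambda}\|,\ \|DF_M^{-n}|_{E^u_\Lambda}\|\le C\lambda_0^n,\qquad \|DF_N^{\pm n}\|\le C\nu_0^n .
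\]
\end{itemize}

For $F$ close to $F_0$, the set $\Lambda\times N$ continues to a locally maximal normally hyperbolic lamination $\mathcal X_F=\bigcup_{x\in\Lambda}N_x$, with $F(N_x)=N_{F_Mx}$ \cite{HPS}. Each leaf is a symplectic submanifold and a graph over all of $N$.

\subsubsection*{Natural measures}
Fix a Markov partition of small diameter, and let $\pi:\Sigma\to\Lambda$ be the coding by a mixing subshift of finite type $(\Sigma,\sigma)$. A \emph{Gibbs measure} on $\Sigma$ is the equilibrium state of a H\"older potential. It is \emph{Markov} if the potential is locally constant, as for the measure of maximal entropy. The \emph{natural measure} over $\mu$ is
\[
\mathfrak m=\int_\Sigma \mathrm{vol}_{N_{\pi\omega}}\,d\mu(\omega),
\]
where each leaf carries its normalized Liouville measure. It is invariant when $F$ is symplectic. We call it \emph{exponentially mixing of all orders}, with rate $\gamma>0$, if
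\begin{equation}\label{eq:mix}
\Big|\int\prod_{j=0}^p\varphi_j\circ F^{n_j}\,d\mathfrak m-\prod_{j=0}^p\int\varphi_j\,d\mathfrak m\Big|\le C_p\,e^{-\gamma n}\prod_{j=0}^p\|\varphi_j\|_{\mathrm{Lip}}
\end{equation}
for all $p\geq1$, all Lipschitz functions $\varphi_j$, and all times with $n_j-n_{j-1}\ge n\geq0$.

\subsection{Main results}

\begin{thmA}
Let $F_0$ satisfy {\rm[H]}. For every $f$ in an open and dense subset of $\mathcal H^\omega$ there is $\eps_0>0$ such that the following holds for every $0<|\eps|\le\eps_0$ and every Gibbs measure $\mu$.
\begin{enumerate}
\item The natural measure of $F_{\eps,f}$ over $\mu$ has the $K$-property and is exponentially mixing of all orders.
\item In \eqref{eq:mix} one can take $\gamma=c\eps^2$ if $\mu$ is Markov, and $\gamma=c\eps^2/|\log|\eps||$ in general. The constants $c>0$ and $C_p$ do not depend on $\eps$.
\item Item {\rm(1)} holds for every symplectomorphism in a $C^3$ neighborhood of $F_{\eps,f}$. The neighborhood does not depend on $\mu$.
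\end{enumerate}
\end{thmA}

The theorem of \cite{Pb} is stated for a return map with countably many symbols, and we cover that setting as well. Suppose that $F_M$ has a hyperbolic fixed point $a$ with a transverse homoclinic orbit, and that the inequalities in [H] hold with $\{a\}$ in place of $\Lambda$. The orbits which stay close enough to $a$ and to the homoclinic orbit spend most of their time near $a$. They form a horseshoe $\Lambda\cong\Sigma$ satisfying [H].

Choose a symbol $\mathsf o$ other than that of $a$. Let $\Sigma_{\mathsf o}$ consist of the sequences in which $\mathsf o$ occurs at time $0$ and infinitely often in both directions. Cutting them into \emph{return words} identifies $\Sigma_{\mathsf o}$ with $\mathbb N^{\mathbb Z}$. The leaves over $\Sigma_{\mathsf o}$ form a lamination homeomorphic to $\mathbb N^{\mathbb Z}\times N$, invariant under the first return map.

\begin{thmAp}
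In this setting, for every $f$ in an open and dense subset of $\mathcal H^\omega$ there is $\eps_0>0$ such that the following holds for every $0<|\eps|\le\eps_0$. Over any Bernoulli measure on $\mathbb N^{\mathbb Z}$ with positive weights, the natural measure has the $K$-property for the return map of $F_{\eps,f}$. If the return time has an exponential moment, it is exponentially mixing of all orders. Both statements persist under $C^3$ small symplectic perturbations.
\end{thmAp}

\subsubsection*{The domination assumption}
The inequality $\lambda_0\nu_0^2<1$ is the center bunching condition of \cite{BW}, written for a product. It is the usual condition for holonomies between leaves to be $C^1$. In the terminology of \cite{Pb} it is $\kappa$-normal hyperbolicity with $\kappa=1$.

\subsubsection*{The set of perturbations}
This set is defined by an explicit first-order condition: the $1$-jets of finitely many Melnikov vector fields, which depend linearly on $f$, must span at every point of $N$. See \eqref{eq:mel} and [J] below.

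\subsubsection*{The rate}
If $H_N=0$, some correlation stays of order one up to time $c\eps^{-2}/|\log|\eps||$ (Proposition \ref{prop:sharp}). So $\eps^2$ cannot be replaced in Theorem A by $|\eps|^b$ with $b<2$.

\begin{rem}
The proofs use only a neighborhood of $\Lambda\times N$ and the first-order term of the unfolding. They apply equally to products of real-analytic symplectomorphisms and to unfoldings $F_0\circ\exp(\eps Y)$ by real-analytic symplectic vector fields, the second situation considered in \cite{Pb}.
\end{rem}

\subsection{Comparison with earlier work}

\subsubsection*{Stable ergodicity}
For partially hyperbolic diffeomorphisms, ergodicity is usually derived from accessibility \cite{BW,HS}, which is not available over a Cantor set. The substitute in \cite{Pb} rests on the transversality method for Bernoulli convolutions, and this is where parameters are lost. That paper announces a higher-dimensional version of its theorem. It also suggests using $su$-loops alone, both for the $K$-property and for another proof of ergodicity. We do use such loops, whose study goes back to Brin \cite{Br}.

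\subsubsection*{Random dynamics}
For independent volume-preserving maps, DeWitt and Dolgopyat obtain exponential mixing on surfaces from expansion on average \cite{DD1}. In any dimension they obtain an essential spectral gap from coexpansion on average \cite{DD2}. With Zhang they give a criterion for ergodicity \cite{DDZ}. Expansion on average for partially hyperbolic maps is studied in \cite{COSY,Co}.

We borrow from \cite{DD2} the use of pseudodifferential operators to control high frequencies. Our fiber maps, however, depend on the whole symbolic sequence, and we neither assume nor prove that they expand on average. We ask instead that the loops preserve no measure on a projective bundle, a condition of the kind familiar from the invariance principle \cite{AV}. The operator inequality we derive expresses the non-amenability of a representation in the sense of Bekka \cite{Be}. The use of martingales is in the tradition of Gordin \cite{Go}.

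\subsubsection*{Fast--slow systems}
Exponential mixing with nearly optimal rates is known for classes of fast--slow maps of $\mathbb T^2$ \cite{DL,DFF}. For weakly coupled Hamiltonian systems, \cite[Section 11]{DL} conjectures generic exponential mixing at a rate no better than $\eps^2$. Theorem A exhibits this behavior for natural measures on laminations. It makes no claim about the Liouville measure of $M\times N$.

\subsection{Possible extensions}
We do not know whether center bunching can be weakened to normal hyperbolicity, whether the logarithm in Theorem A(2) is needed, or whether Theorem A$'$ has a rate for heavy-tailed weights. Our criterion for mixing (Theorem B) does not involve a product structure, but we prove that its hypotheses are typical only near products.

\section{Definitions, strategy and proof of the main theorems}

We reduce the theorems to four propositions. Proposition \ref{prop:op} produces an operator inequality for a family of loops, and Proposition \ref{prop:mix} converts it into exponential mixing. Proposition \ref{prop:geom} computes the loops of $F_{\eps,f}$ to first order. Proposition \ref{prop:typ} shows that the first-order terms are typically non-degenerate. Until Section \ref{sec:lam}, $N$ may be any closed connected Riemannian manifold, with normalized volume $\mathrm{vol}$.

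\subsection{Bunched skew-products}
Write $\omega\sim^u_k\omega'$ if $\omega_j=\omega'_j$ for all $j<k$, and $\omega\sim^s_k\omega'$ if $\omega_j=\omega_j'$ for all $j\ge k$. We use three standard properties of a Gibbs measure $\mu$ \cite{Bo,Ru}, in which $\theta<1$.
\begin{itemize}
\item[(G1)] If $v$ depends only on $\omega_{<0}$ and $w$ only on $\omega_{\ge n}$, then $|\mathrm{Cov}(v,w)|\le C\theta^n\|v\|_{L^1}\|w\|_{L^1}$.
\item[(G2)] If two futures $\omega_{\geq0}$ share their first $n\ge1$ symbols, the conditional laws of the past are equivalent, with density $1+O(\theta^n)$.
\item[(G3)] Replacing a finite block by another of the same length and end symbols has a positive H\"older Jacobian. The Jacobian is locally constant if $\mu$ is Markov.
\end{itemize}

\begin{defn}
A skew-product $\cF(\omega,z)=(\sigma\omega,T_\omega z)$ on $\Sigma\times N$ is \emph{bunched} if it comes with diffeomorphisms $h^*_{\omega\omega'}$ of $N$, defined for $*\in\{u,s\}$ whenever $\omega\sim^*_k\omega'$ for some $k$, such that
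\[
h^*_{\omega'\omega''}h^*_{\omega\omega'}=h^*_{\omega\omega''},\qquad h^*_{\sigma\omega\,\sigma\omega'}T_\omega=T_{\omega'}h^*_{\omega\omega'},
\]
and the following two conditions hold.
\begin{itemize}
\item[{[S1]}] The maps $T_\omega^{\pm1}$ and the \emph{local} holonomies (those with $\omega\sim_0^*\omega'$) preserve volume. They are uniformly bounded in $C^{1+\alpha}$ for some $\alpha>0$, and depend continuously on $\omega,\omega'$ in $C^1$.
\item[{[S2]}] There is a continuous pseudometric on $\Sigma\times N$, uniformly comparable to the metric of $N$ on the fibers, and there are $\lambda<1\le\nu$ with $\lambda\nu<1$, such that for $k\ge0$
\[
\mathrm{Lip}\big((T^k_\omega)^{-1}\big)\le C\nu^k,\qquad \mathrm{dist}\big((\omega,z),(\omega',h^*_{\omega\omega'}z)\big)\le C\lambda^k
\]
whenever $\omega\sim^u_k\omega'$ (for $*=u$) or $\omega\sim^s_{-k}\omega'$ (for $*=s$). Here $T^k_\omega$ is the fiber map of $\cF^k$.
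\end{itemize}
\end{defn}

Let $\cU_k\subset L^2(\mu\otimes\mathrm{vol})$ consist of the functions with $v(\omega',h^u_{\omega\omega'}z)=v(\omega,z)$ whenever $\omega\sim_k^u\omega'$. Define $\cS_k$ in the same way from $\sim^s_k$ and $h^s$. The spaces $\cU_k$ increase, the spaces $\cS_k$ decrease, and composition with $\cF$ raises both indices by one. The orthogonal projections $\Pi^u_k$, $\Pi^s_k$ onto them are conditional expectations. For instance,
\begin{equation}\label{eq:proj}
\Pi^s_kv(\omega,z)=\int v(\bar\omega,h^s_{\omega\bar\omega}z)\,d\mu(\bar\omega\mid\omega_{\ge k}).
\end{equation}
They preserve the space $\cL=L^2(\mu;L^2_0(N))$ of functions with zero mean on every fiber. The quantity we estimate is the non-increasing sequence
\[
\rho(n)=\|\Pi^s_n\Pi^u_0|_{\cL}\|.
\]

\begin{lem}\label{lem:rho}
If $\rho(n)<1$ for some $n$, then $(\cF,\mu\otimes\mathrm{vol})$ has the $K$-property. If $\rho(n)\le 2e^{-\gamma n}$ for all $n$, with $\gamma\le1$, then \eqref{eq:mix} holds with rate $c\gamma$. Here $c$ and $C_p$ depend only on $\mu$ and the constants in {\rm[S2]}.
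\end{lem}

\begin{proof}
Holonomies between nearby sequences are close to the identity, so $\bigcup\cU_k$ and $\bigcup\cS_k$ are dense. For the $K$-property it remains to show that every $w\in\bigcap\cS_k$ is constant. Its fiber average is constant by (G1), so assume $w\in\cL$. Then $\|\Pi^u_kw\|\le\rho(n)\|w\|$ for all $k$, and $k\to\infty$ gives $w=0$.

For \eqref{eq:mix}, put $l=\lfloor n/3\rfloor$. Project the factors with $j<p$ onto $\cU_{n_{p-1}+l}$, and the last factor onto $\cS_{n_p-l}$. By [S2] the errors are uniformly $O(\lambda^l)$. The product of the first $p$ projections lies in $\cU_{n_{p-1}+l}$. Splitting off fiber averages, we see that its covariance with the last one is $O(\rho(l)+\theta^l)$. Now use induction on $p$.
\end{proof}

\subsection{Loops and a criterion for mixing}
Fix $\omega^0\in\Sigma$. A \emph{loop} at $\omega^0$ is a map $h^s_{\omega\omega^0}h^u_{\omega^0\omega}$, where $\omega$ differs from $\omega^0$ in finitely many places.

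\begin{thmB}
Let $\cF$ be a bunched skew-product. Suppose that the loops at some $\omega^0$ have no common invariant probability measure on $\mathbb PT^*N$, and no common nonzero finite-dimensional invariant subspace in $L^2_0(N)$. Then for every Gibbs measure $\mu$, the measure $\mu\otimes\mathrm{vol}$ has the $K$-property and is exponentially mixing of all orders.
\end{thmB}

\subsection{The operator inequality}
Choose finitely many smooth vector fields $Z_j$ with $\sum\xi(Z_j)^2=|\xi|^2$ on $T^*N$. Put $\Delta=\sum Z_j^*Z_j$ and $R=(1+\Delta)^{-1}$. Let $\fB$ be the algebra generated by the operators $X^*RY$, with $X,Y$ smooth vector fields, and $\langle\cdot,u\rangle u'$, with $u,u'$ smooth of zero mean. It is closed under adjoints, and its elements kill the constants and preserve $L^2_0(N)$. All operator inequalities below are meant on $L_0^2(N)$. For a volume-preserving diffeomorphism $g$, set
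\[
(g_*B)v=\big(B(v\circ g)\big)\circ g^{-1}.
\]

When $N$ is symplectic we use a compatible metric, and we consider the following condition on $C^1$ symplectic vector fields $X_1,\dots,X_m$.
\begin{itemize}
\item[{[J]}] At every $z\in N$, the $1$-jets of the $X_i$ span the space $\mathcal J_z$ of $1$-jets of symplectic vector fields.
\end{itemize}

\begin{prop}\label{prop:op}
All diffeomorphisms here are $C^1$ and preserve volume.
\begin{enumerate}
\item For $B\in\fB$, the map $g\mapsto g_*B$ is continuous from the $C^1$ topology to the operator norm. If $g=\id+\eps X+o(\eps)$ in $C^1$, then
\[
g_*B=B+\eps[B,X]+o(\eps),\qquad \|[B,X]\|\le C_B\|X\|_{C^1}.
\]
The expansion is uniform for $X$ in compact subsets of $C^1$.
\item Suppose that a family of diffeomorphisms has the two properties assumed in Theorem B. Then there are members $g_1,\dots,g_m$ and self-adjoint $B_i\in\fB$ with $\sum(g_{i*}B_i-B_i)\ge1$.
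\item If $X_1,\dots,X_m$ satisfy {\rm[J]}, there are self-adjoint $B_i\in\fB$ with $\sum[B_i,X_i]\ge1$.
\end{enumerate}
\end{prop}

We need the inequality on a set of positive measure in $\Sigma$. A \emph{homoclinic family} is a list of distinct sequences $\omega^0,\dots,\omega^m$ which agree for $|j|\ge\ell_0$. Let $g_i=h^s_{\omega^i\omega^0}h^u_{\omega^0\omega^i}$ be its loops. For $\ell\ge\ell_0$, let $\Sigma_i$ be the cylinder of sequences equal to $\omega^i$ for $|j|\le\ell$.

Given $\omega\in\bigcup\Sigma_i$, let $\omega^-$ follow $\omega$ up to time $-\ell_0$ and $\omega^0$ afterwards. Let $\omega^+$ follow $\omega^0$ up to time $\ell_0$ and $\omega$ afterwards. Define
\[
G^u_\omega=h^u_{\omega^-\omega}h^s_{\omega^0\omega^-},\qquad
G^s_\omega=h^s_{\omega^+\omega}h^u_{\omega^0\omega^+},\qquad
g_{i,\omega}=(G^u_\omega)^{-1}G^s_\omega\, g_i .
\]
The map $g_{i,\omega}$ depends continuously on $\omega$. It equals $g_i$ at $\omega^0$ and the identity at $\omega^i$.

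\begin{itemize}
\item[{[C]}] There are self-adjoint $B_1,\dots,B_m\in\fB$ and constants $\ell$, $C_*$ and $\eta\in(0,1]$ such that the operators $D_i(\omega)=(g_{i,\omega})_*B_i-B_i$ satisfy
\[
\eta\le\sum_{i=1}^mD_i(\omega)\le C_*\eta\quad(\omega\in\Sigma_0),\qquad
\|D_i(\omega)\|\le\frac\eta{2m}\quad(\omega\in\Sigma_i,\ i\geq1).
\]
\end{itemize}
This condition does not involve $\mu$. By continuity, taking $\ell$ large,
\begin{equation}\label{eq:point}
\textstyle\sum_i(g_{i*}B_i-B_i)\ge c>0\quad\Longrightarrow\quad\text{[C]}.
\end{equation}

\begin{prop}\label{prop:mix}
If a bunched skew-product satisfies {\rm[C]}, then $\rho(n)\le2e^{-\gamma n}$ for every Gibbs measure $\mu$. Here $\gamma=c\eta^2$ if $\mu$ is Markov, and $\gamma=c\eta^2/\log(2/\eta)$ in general. The constant $c$ depends only on $\mu$, the $\omega^i$, the $B_i$, $\ell$, $C_*$ and the constants in {\rm[S1]} and {\rm[S2]}.
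\end{prop}

\subsection{The lamination and its holonomies}\label{sec:lam}
We return to [H], and fix $\lambda>\lambda_0$, $\nu>\nu_0$ and $\alpha\in(0,1)$ with $\lambda\nu^{2+\alpha}<1$. If $\Psi_t$ is the isotopy generated by $H_0$, then
\[
F_{\eps,f}=F_0\circ\big(\id+\eps Y+O(\eps^2)\big),
\]
where $Y$ is the Hamiltonian vector field of $\hat f=\int_0^1f_t\circ\Psi_t\,dt$. Let $Y^N$ be its component along $N$, and define symplectic vector fields on $N$ by
\[
Y_j(\omega)=(F_N^j)^*\,Y^N(F_M^j\pi\omega,\,\cdot\,),\qquad j\in\mathbb Z .
\]

\begin{prop}\label{prop:geom}
For every symplectomorphism $F$ that is $C^3$ close to $F_0$, there are symplectic diffeomorphisms $\phi_\omega:N\to N_{\pi\omega}$ such that $T_\omega=\phi_{\sigma\omega}^{-1}F\phi_\omega$ defines a bunched skew-product. The pseudometric is induced from $M\times N$, and the constants do not depend on $F$. The holonomies depend continuously on $F$ in the $C^1$ topology.

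For $F=F_{\eps,f}$ and fixed $k$, we have $h^*_{\omega\omega'}=\id+\eps X^*_{\omega\omega'}+o(\eps)$ in $C^1$, uniformly for $\omega\sim^*_k\omega'$, where
\begin{equation}\label{eq:legs}
X^s_{\omega\omega'}=\sum_{j\ge0}\big(Y_j(\omega)-Y_j(\omega')\big),\qquad
X^u_{\omega\omega'}=\sum_{j<0}\big(Y_j(\omega')-Y_j(\omega)\big).
\end{equation}
These series converge uniformly in $C^{1+\alpha}$, and their $C^1$ norms are at most $C_k\|f\|_{C^3}$.
\end{prop}

The maps $\phi_\omega$ carry $\mu\otimes\mathrm{vol}$ to the natural measure. The loops of a homoclinic family are $g_i=\id+\eps X_i+o(\eps)$, with the \emph{Melnikov fields}
\begin{equation}\label{eq:mel}
X_i=\sum_{j\in\mathbb Z}\big(Y_j(\omega^i)-Y_j(\omega^0)\big).
\end{equation}
This is the analogue of the expansion of the scattering map in \cite{DLS}.

\subsection{Typicality of the jet condition}

\begin{prop}\label{prop:typ}
For any symbol $\mathsf o$ there is a homoclinic family in $\Sigma_{\mathsf o}$ whose fields \eqref{eq:mel} satisfy {\rm[J]} for an open and dense set of $f\in\mathcal H^\omega$. Its members differ by permutations of finitely many return words in non-negative positions.
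\end{prop}

\subsection{Proof of Theorems A and B}
Theorem B follows from Proposition \ref{prop:op}(2), implication \eqref{eq:point}, Proposition \ref{prop:mix} and Lemma \ref{lem:rho}.

For Theorem A, take the family and the open dense set of Proposition \ref{prop:typ}. Proposition \ref{prop:op}(3) gives, after scaling, operators with $\sum[B_i,X_i]\ge3$. By Proposition \ref{prop:geom},
\[
g_{i,\omega}=\id+\eps X_{i,\omega}+o(\eps)\quad\text{in }C^1,\text{ uniformly in }\omega .
\]
The field $X_{i,\omega}$ is continuous in $\omega$ for the $C^1$ norm. It equals $X_i$ at $\omega^0$ and vanishes at $\omega^i$. Fix $\ell$ so that $\sum[B_i,X_{i,\omega}]\ge2$ on $\Sigma_0$ and $\|[B_i,X_{i,\omega}]\|\le1/(4m)$ on $\Sigma_i$.

By Proposition \ref{prop:op}(1), condition [C] holds for all small $\eps\ne0$, with the operators $\operatorname{sign}(\eps)B_i$, with $\eta=|\eps|$, and with $C_*$ independent of $\eps$. Proposition \ref{prop:mix} and Lemma \ref{lem:rho} give items (1) and (2). For fixed $\eps$, the inequality in \eqref{eq:point} persists under $C^3$ small perturbations, which gives item (3). \qed

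\medskip
Theorem A$'$ is proved in Section \ref{sec:induced}.

\section{Geometric preliminaries: proof of Proposition \ref{prop:geom}}

We use the following facts from \cite[Sections 6 and 7]{HPS}. Let $F$ be $C^1$ close to $F_0$, and let $x\in\Lambda$. The points whose forward orbits stay close to that of $\{x\}\times N$ form a $C^1$ manifold $W^s_x$. It is the uniform limit of iterated graph transforms, starting from the unperturbed manifolds. It is fibered by strong stable discs of dimension $\dim E^s$, which are contracted at rate $\lambda$. The same holds for $W^u_x$, and $N_x=W^s_x\cap W^u_x$. All these objects vary continuously with $x$ and $F$.

Put $\delta=d_{C^3}(F,F_0)$, and let $\pr$ be the projection onto $N$.

\subsection{The invariant manifolds}
Take uniformly smooth coordinates $(s,u)$ around each $x\in\Lambda$ in which $W^s_{\rm loc}(x)=\{u=0\}$. Then $W^s_x$ is a graph $u=\psi_x(s,z)$. We claim that $\|\psi_x\|_{C^{2+\alpha}}\le C\delta$.

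Fix $p\geq1$ and use the coordinates at $x$ and $F_M^px$. Let $\Theta$ be the $(s,z)$-component of $F^p$. Write its $u$-component as $a(s,u)u+b$, where $a(s,u)u$ is that of $F_0^p$ and $\|b\|_{C^3}\le C_p\delta$. The pull-back of a graph $\psi$ is the graph $\tilde\psi$ determined by
\begin{equation}\label{eq:graph}
\tilde\psi=a(s,\tilde\psi)^{-1}\big(\psi\circ\Theta(s,\tilde\psi,z)-b(s,\tilde\psi,z)\big).
\end{equation}
Let $\Theta_0$ be the restriction of $F_0^p$ to $\{u=0\}$. By [H] and the chain rule,
\[
\|a(\cdot,0)^{-1}\|_{C^3}\le C\lambda^p,\qquad\|D^j\Theta_0\|\le C\nu^{jp}\quad(1\le j\le3),
\]
with $C$ independent of $p$.

Suppose that $\|\psi\|_{C^{2+\alpha}}\le A\delta$. For fixed $p$ and $A$, the implicit function theorem shows that $\tilde\psi\to0$ in $C^{2+\alpha}$ as $\delta\to0$. So $a(s,\tilde\psi)^{-1}$ and $\Theta(s,\tilde\psi,z)$ tend to $a(s,0)^{-1}$ and $\Theta_0$ in that norm. For small $\delta$, equation \eqref{eq:graph} then gives
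\[
\|\tilde\psi\|_{C^{2+\alpha}}\le C(\lambda\nu^{2+\alpha})^pA\delta+C_p\delta .
\]
Choose $p$ with $C(\lambda\nu^{2+\alpha})^p\le1/2$, and then $A=2C_p$. The ball of radius $A\delta$ is invariant under the graph transform and closed under uniform limits. This proves the claim.

The same bound holds for $W^u_x$. Hence $N_x$ is the graph of a map $\gamma_x:N\to M$ which is $O(\delta)$ close in $C^{2+\alpha}$ to the constant $x$.

\subsection{Holonomies and charts}
Let $\varpi$ be the product form. If $v$ is tangent to a strong stable disc and $w$ is tangent to $W^s_x$, then
\[
|\varpi(v,w)|=|\varpi(DF^nv,DF^nw)|\le C(\lambda\nu)^n|v||w|\to0 .
\]
The kernel of $\varpi|_{W^s_x}$ has dimension at most $\operatorname{codim}W_x^s=\dim E^s$. So the strong stable discs are exactly the leaves of this kernel. By the previous step, the kernel is $O(\delta)$ close in $C^{1+\alpha}$ to the distribution $dz=0$. Therefore the local stable holonomies between leaves are symplectic, and in the coordinate $z$ they are $O(\delta)$ close to the identity in $C^{1+\alpha}$. The unstable case is symmetric. Non-local holonomies are defined by equivariance.

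The form induced on $N_x$ is $\varpi_N+d(\gamma_x^*\vartheta_x)$, where $\vartheta_x$ is the radial primitive of $\varpi_M$ centered at $x$. Since $\vartheta_x$ vanishes at $x$, both $\gamma_x^*\vartheta_x$ and its differential $\gamma_x^*\varpi_M$ are $O(\delta^2)$ in $C^{1+\alpha}$. Moser's path method \cite{Mo} gives symplectic charts $\phi_\omega$ with
\[
\pr\circ\phi_\omega=\id+O(\delta^2)\quad\text{in }C^{1+\alpha}.
\]
In these charts $T_\omega$ is $O(\delta)$ close to $F_N$ in $C^{1+\alpha}$. For fixed $k$, the holonomies with $\omega\sim_k^*\omega'$ are $O(\delta)$ close to the identity in the same norm. Continuity in $C^0$ and the H\"older bounds give continuity in $C^1$, with respect to $\omega$, $\omega'$ and $F$. This proves [S1] and [S2].

\subsection{The first-order term}
Symplectic vector fields transform under $F_N$ as one-forms do. Hence the $j$-th terms in \eqref{eq:legs} are $O((\lambda\nu^{2+\alpha})^{|j|})$ in $C^{1+\alpha}$, and at most $C_k(\lambda\nu^2)^{|j|}\|f\|_{C^3}$ in $C^1$.

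Let $F=F_{\eps,f}$, so that $\delta=O(\eps)$. If $y$ is $O(\eps)$ close to $(\pi\omega,z)$, then for fixed $n$, in a chart around $z$,
\begin{equation}\label{eq:taylor}
F_N^{-n}(\pr\, F^ny)=\pr\, y+\eps\sum_{j=0}^{n-1}Y_j(\omega)(z)+O_n(\eps^2).
\end{equation}
Apply this to $y=\phi_\omega(z)$ and $y'=\phi_{\omega'}(h^s_{\omega\omega'}z)$. For $n\ge k$, the points $F^ny$ and $F^ny'$ lie at distance $O(\lambda^n)$ on a strong stable disc of slope $O(\eps)$. So the two left-hand sides differ by $O(|\eps|(\lambda\nu)^n)$.

Letting $\eps\to0$ and then $n\to\infty$, we find that $(h^s_{\omega\omega'}-\id)/\eps\to X^s_{\omega\omega'}$ uniformly. These quotients are bounded in $C^{1+\alpha}$, so they converge in $C^1$. Backward iterates give the unstable case. \qed

\section{Typical Melnikov fields: proof of Proposition \ref{prop:typ}}

Take two different return words $\mathsf a,\mathsf b$, and consider the sequences
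\[
\cdots\mathsf a\,\mathsf a\,.\,\mathsf b\,\mathsf a^j\,\mathsf b\,\mathsf a\,\mathsf a\cdots,\qquad j\ge0 .
\]
Any two differ by a permutation of finitely many return words, and they lie on different $\sigma$-orbits. The coding $\pi$ is boundedly finite-to-one. So for any $m$ we can choose $\omega^0,\dots,\omega^m$ among them such that the points $x_i=\pi\omega^i$ lie on different non-periodic orbits. We take $m>n_0/\alpha$, where $n_0$ is the dimension of the unit sphere bundle $\mathbb S$ of $\mathcal J^*\to N$.

The fields $X_i=X_i(f)$ are linear in $f$, and bounded in $C^1$ by $C\|f\|_{C^3}$. Hence [J] is an open condition.

For density, note that the chosen orbits are all homoclinic to one periodic orbit. So each $x_i$ has a neighborhood containing no other point of these orbits. Let $\chi_i$ be a bump function supported there and equal to $1$ near $x_i$. Given $w_1,\dots,w_m\in C^\infty(N)$, the smooth Hamiltonian
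\[
f_t=\Big(\sum_{i=1}^m\chi_i(x)w_i(z)\Big)\circ\Psi_t^{-1}
\]
has $X_i(f)$ equal to the Hamiltonian field of $w_i$. Thus there is a finite-dimensional space $E$ of smooth Hamiltonians such that
\[
E\to\mathcal J_z^m,\qquad e\mapsto\big(j^1_zX_i(e)\big)_{i=1}^m,
\]
is onto for every $z$. This property survives a $C^3$ small change of a basis of $E$. We may therefore assume that $E$ consists of polynomials in $t$ and in the coordinates of a real-analytic embedding of $M\times N$ in Euclidean space.

Fix $f\in\mathcal H^\omega$ and let $e$ range over the unit ball of $E$. The $m$ functions $(z,\zeta)\mapsto\zeta(j^1_zX_i(f+e))$ are uniformly $\alpha$-H\"older on $\mathbb S$. If [J] fails for $f+e$, they have a common zero. They are then all $O(r^\alpha)$ at some point of a fixed $r$-net of $\mathbb S$ with $O(r^{-n_0})$ elements. By surjectivity, for each point of the net this happens for a set of $e$ of measure $O(r^{\alpha m})$. Letting $r\to0$, we see that [J] holds for almost every $e$, and in particular for arbitrarily small $e$. \qed

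\section{The operator inequality: proof of Proposition \ref{prop:op}}

\subsection{Operators with rough coefficients}
Write $X^*RY=PRQ^*$, where $P=X^*$ and $Q=Y^*$ are first-order differential operators. An element $B\in\fB$ is a polynomial in such operators and in rank-one operators. By its \emph{coefficients} we mean those of the operators $P$, $Q$, $Z_j$ that occur, together with the functions $u,u'$.

The same expression defines a bounded operator on $L^2(N)$ when the coefficients are only continuous and the $Z_j$ span $TN$. Indeed, $Q^*$ maps $L^2$ to $H^{-1}$, the Lax--Milgram lemma gives $R:H^{-1}\to H^1$, and $P$ maps $H^1$ to $L^2$. The operator depends smoothly on the coefficients in the uniform norm. Its derivative is bounded by a polynomial in their size and in the inverse of the ellipticity constant of $\sum Z_j^*Z_j$.

The operator $g_*B$ is given by the same expression, with all coefficients pushed forward by $g$. These coefficients depend continuously on $g\in C^1$. If $g=\id+\eps X+o(\eps)$ in $C^1$, they change by $-\eps$ times their Lie derivative along $X$, up to $o(\eps)$ in the uniform norm. This proves item (1).

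The next lemma will be needed in Section \ref{sec:mix}.

\begin{lem}\label{lem:smooth}
Fix $B_1,\dots,B_m\in\fB$. There is $C$ with the following property. If $\Gamma\ge2$, $g$ preserves volume and $\|g^{\pm1}\|_{C^{1+\alpha}}\le\Gamma$, then $g_*B_i$ is within $\Gamma^{-1}$ in norm of a pseudodifferential operator $\tilde B$ of order zero. Any two such approximations satisfy
\[
\|[\tilde B^*,Z_j]\|_{L^2\to L^2}\le\Gamma^C,\qquad\|[\tilde B,\tilde B']\|_{H^{-1}\to L^2}\le\Gamma^C .
\]
\end{lem}

\begin{proof}
The $C^\alpha$ norms of the coefficients of $g_*B_i$, and the inverse of its ellipticity constant, are at most a power of $\Gamma$. Mollify the coefficients at scale $\Gamma^{-C'}$, with $C'$ large. This changes the operator by at most $\Gamma^{-1}$, and any fixed number of derivatives of the new coefficients is bounded by a power of $\Gamma$. By elliptic regularity, each differential operator or resolvent in $\tilde B$ then acts with its expected order on any fixed range of Sobolev spaces, with norm at most a power of $\Gamma$.

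Expand the commutators by the Leibniz rule and the identity $[R,D]=-R[\Delta,D]R$. The result is a bounded number of products of such factors, of total order $0$ for the first commutator and $-1$ for the second. Terms with a rank-one factor are smoothing, with bounds of the same kind.
\end{proof}

\subsection{High frequencies}
We treat items (2) and (3) together. Write $\partial_iB=g_{i*}B-B$ in the first case, where $i$ ranges over the whole family, and $\partial_iB=[B,X_i]$ in the second. All sums over $i$ are finite.

The principal symbol extends to the norm closure of the classical operators of order zero, as a $*$-homomorphism onto $C(S^*N)$ whose kernel is the compact operators \cite{Se}. The symbol of $X^*RY$ is $\xi(X)\xi(Y)/|\xi|^2$. So the symbols of $\fB$ include every smooth quadratic form divided by $|\xi|^2$, and by the Stone--Weierstrass theorem they are dense in $C(\mathbb PT^*N)$.

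Let a hat denote the lift to $\mathbb PT^*N$, and let $B$ have symbol $b$. Approximating coefficients uniformly by smooth ones shows that $g_*B$ lies in the norm closure and has symbol $b\circ\hat g^{-1}$. Differentiating along the flow of $X$, we find that $[B,X]$ has symbol $-\hat Xb$.

We claim that there are self-adjoint $B_i\in\fB$ such that $\sum\partial_iB_i$ has a strictly positive symbol. In case (2), some finite sum $\sum(b_i\circ\hat g_i^{-1}-b_i)$ with real continuous $b_i$ is strictly positive. Otherwise the Hahn--Banach theorem would give an invariant probability measure. Density of the symbols proves the claim.

In case (3) we construct the symbols. Let $\mathsf J$ be the compatible almost complex structure, and identify vectors with covectors. For a symmetric endomorphism $S$ and a unit vector $\xi$, put
\[
V(S,\xi)=|S\xi|^2-\langle S\xi,\xi\rangle^2\ge0 .
\]
A local unitary frame gives a field $S$ of symmetric involutions anticommuting with $\mathsf J$. Both $S$ and $\mathsf JS$ are symmetric and infinitesimally symplectic. Since $S\xi$ and $\mathsf JS\xi$ are orthonormal, $V(S,\xi)+V(\mathsf JS,\xi)\ge1$. Using cutoff functions we obtain finitely many smooth, symmetric, infinitesimally symplectic fields $S$, each supported in a Darboux chart, with $\sum_SV(S,\xi)>0$ everywhere.

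Fix one of them. By [J] there are continuous functions $c_i$, supported in the chart, such that
\[
\textstyle\sum c_iX_i=0,\qquad\sum c_iDX_i=S .
\]
Then $\sum c_i\hat X_i$ is the vertical field $\dot\xi=-S\xi$. The derivative of $q_S=\langle S\xi,\xi\rangle/|\xi|^2$ along it is $-2V(S,\xi)$. Let $c_i^r=c_i*\kappa_r$ be a mollification at scale $r$. As in Friedrichs' commutator lemma,
\begin{align*}
\sum_i(X_ic^r_i)(z)&=\int\sum_ic_i(y)X_i(z)\cdot\nabla\kappa_r(z-y)\,dy\\
&=\int\big(S(z)w+o(r)\big)\cdot\nabla\kappa_r(w)\,dw=-\operatorname{tr}S(z)+o(1)=o(1),
\end{align*}
uniformly in $z$. Hence $\sum_i\hat X_i(c_i^rq_S)\to-2V(S,\cdot)$ uniformly. Summing over $S$, we obtain real symbols $b_i$ of elements of $\fB$ with
\begin{equation}\label{eq:neg}
\textstyle\sum_i\hat X_ib_i<0\quad\text{on }\mathbb PT^*N .
\end{equation}
This proves the claim. After scaling, in both cases,
\begin{equation}\label{eq:ess}
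\textstyle\sum\partial_iB_i\ge2+K_0,\qquad K_0\text{ compact and self-adjoint on }L^2_0(N).
\end{equation}

\subsection{Low frequencies}
It suffices to show that the sums $\sum\partial_iK_i$, with $K_i\in\fB$ self-adjoint of finite rank, are dense in the compact self-adjoint operators on $L^2_0(N)$. Adding such a sum to \eqref{eq:ess} then cancels $K_0$ up to an error of norm at most $1$.

If density fails, there is a nonzero self-adjoint trace class operator $D$ with $\operatorname{tr}(D\,\partial_iK)=0$ for all $i$ and all smooth finite-rank $K$. In case (2), $D$ commutes with the action of every $g_i$. Any eigenspace with nonzero eigenvalue then contradicts the hypothesis.

In case (3), the identity extends by continuity to finite-rank operators with $C^1$ coefficients. So $\operatorname{tr}(D\exp(tX_i)_*K)$ is constant in $t$, and $D$ commutes with the flows. Hence the flows preserve a nonzero finite-dimensional space $E\subset L^2_0(N)$. Then $X_iE\subset E$, and $E\subset H^1$ because the $X_i$ span $TN$.

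Take the product of the uniform measure on the unit sphere of $E$ with $\mathrm{vol}$. Restrict it to $\{(u,z):d(\operatorname{Re}u)(z)\ne0\}$, and push it forward by $(u,z)\mapsto[d(\operatorname{Re}u)(z)]$. The resulting finite measure on $\mathbb PT^*N$ is invariant under the flows, so by \eqref{eq:neg} it is zero. Thus every element of $E$ is constant, a contradiction. \qed

\section{From the loops to the skew-product: proof of Proposition \ref{prop:mix}}\label{sec:mix}

In this section all functions lie in $\cL$, and $\cU_k,\cS_k$ stand for their intersections with $\cL$. Constants denoted by $C$ depend only on the data listed in the proposition, and in particular not on $\eta$.

\subsection{Two martingales}

\begin{lem}\label{lem:fields}
There are an integer $k$ and continuous fields $\Phi^u(\omega)$, $\Phi^s(\omega)$ of self-adjoint operators, acting fiberwise, such that
\[
\Phi^u\,\cU_{-k}\subset\cU_k\ominus\cU_{-k},\qquad
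\Phi^s\cS_k\subset\cS_{-k}\ominus\cS_k,\qquad
1\le\Phi^u+\Phi^s\le K' .
\]
Here $K'\le C$, and $\|\Phi^u\|,\|\Phi^s\|\le K:=C/\eta$ with $K\geq1$. Moreover $k\le C$ if $\mu$ is Markov, and $k\le C\log(2/\eta)$ in general.
\end{lem}

\begin{proof}
Push the normalized restriction of $\mu$ to $\Sigma_0$ forward to $\Sigma_i$, by exchanging the central blocks. By (G3) the image has a H\"older density $p_i$ with respect to $\mu$. In particular $p_0=1_{\Sigma_0}/\mu(\Sigma_0)$. Put
\[
\psi_i=p_i-p_0,\qquad\beta=p_0-\frac1{2m}\sum_{i=1}^mp_i .
\]
Then $\int\beta\,d\mu=1/2$, and $\psi_i$ is orthogonal to every function of the coordinates $|j|>\ell$. By [C],
\begin{equation}\label{eq:beta}
\sum_i\psi_i\big((G^u_\omega)_*B_i-(G^s_\omega g_i)_*B_i\big)=-(G^u_\omega)_*\sum_i\psi_iD_i(\omega)\ \ge\ \eta\beta,
\end{equation}
and this operator has norm at most $C\eta$. For $k>\ell$ let
\[
\psi^u_i=\E[\psi_i\mid\omega_{<k}],\qquad\psi_i^s=\E[\psi_i\mid\omega_{\ge-k}],\qquad
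\beta'=\E[\beta\mid\omega_{<k}]-\E[\beta\mid\omega_{<-k}].
\]
The first two functions are supported in $\Sigma_0\cup\Sigma_i$. Define
\[
\Phi^u=\frac4\eta\sum_i\psi^u_i\,(G^u_\omega)_*B_i-4\beta',\qquad
\Phi^s=-\frac4\eta\sum_i\psi^s_i\,(G^s_\omega g_i)_*B_i .
\]

The differences $\psi_i^u-\psi_i$, $\psi^s_i-\psi_i$ and $\beta'-(\beta-\frac12)$ are exponentially small in $k$, in the uniform norm. If $\mu$ is Markov, the first two vanish for large $k$. So for $k$ as in the statement they contribute an error of norm at most $1$. By \eqref{eq:beta},
\[
\Phi^u+\Phi^s\ge4\beta-4(\beta-\tfrac12)-1=1,
\]
and the upper bounds follow as well.

Let $v,w\in\cU_{-k}$. On $\bigcup\Sigma_i$, the functions $v(\omega)\circ G^u_\omega$ and $w(\omega)\circ G^u_\omega$ depend only on $\omega_{<-\ell}$. Also $G^u_{\omega'}=h^u_{\omega\omega'}G^u_\omega$ there whenever $\omega\sim^u_{-\ell}\omega'$. Hence $\psi^u_i\,((G^u_\omega)_*B_i)v$ belongs to $\cU_k$. Its scalar product with $w$ is the integral of $\psi_i^u$ against a function of $\omega_{<-\ell}$, which is zero. Likewise $\beta'v\in\cU_k\ominus\cU_{-k}$. The argument for $\Phi^s$ is symmetric.
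\end{proof}

Let $Uv=v\circ\cF$, and put $\Phi^*_j=U^{(2j-1)k}\Phi^*U^{-(2j-1)k}$ for $*\in\{u,s\}$. These operators act fiberwise and satisfy the same bounds. Moreover
\begin{equation}\label{eq:mart}
\Phi^u_j\,\cU_{2(j-1)k}\subset\cU_{2jk}\ominus\cU_{2(j-1)k},\qquad
\Phi^s_j\cS_{2jk}\subset\cS_{2(j-1)k}\ominus\cS_{2jk}.
\end{equation}

\begin{lem}\label{lem:gap}
If $n\ge16K^2$, then $\rho(2nk)\le1-\delta$, where $\delta=1/(2K')$.
\end{lem}

\begin{proof}
Take unit vectors $v\in\cU_0$ and $w\in\cS_{2nk}$. By \eqref{eq:mart}, the vectors $\Phi^u_jv$, $1\le j\le n$, are pairwise orthogonal, and so are the $\Phi^s_jw$. Hence $D=\frac1n\sum_{j=1}^n(\Phi^u_j+\Phi^s_j)$ satisfies $|\langle Dv,w\rangle|\le2K/\sqrt n\le1/2$. Since $1\le D\le K'$,
\[
|\langle v,w\rangle|\le\|1-D/K'\|+\frac{|\langle Dv,w\rangle|}{K'}\le1-\frac1{K'}+\frac1{2K'} .\qedhere
\]
\end{proof}

This already gives the $K$-property. For independent fiber maps, $\rho$ would be submultiplicative and the proof would be over. In our case a function of high frequency along $N$ feels the dependence of $T_\omega$ on remote symbols. We show next that such functions contribute little.

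\subsection{High frequencies}
Put $t=1/(4K^2)$, $b=t/(6k)$ and $\|v\|_{-1}^2=\int\|v(\omega)\|^2_{H^{-1}}\,d\mu$.

\begin{lem}\label{lem:high}
For $r=2nk$ with $n\geq1$, and $v\in\cU_0$,
\[
\|\Pi^s_rv\|\le2e^{-br}\|v\|+C^r\|v\|_{-1}.
\]
\end{lem}

\begin{proof}
Let $A_j=1+t\Phi^u_j$, $A'_j=1+t\Phi^s_j$ and $E_j=A_j^{-1}(A'_j)^{-1}$. The inverses exist because $tK\le1/4$. Consider
\[
W=A'_n\cdots A'_1\;E_1\cdots E_n\;A_n\cdots A_1 .
\]
We show that $\Pi^s_rWv$ is small, and that $W$ is close to the identity at high frequencies.

Let $w\in\cS_r$. By \eqref{eq:mart} and Pythagoras' theorem, with $t^2K^2=t/4$,
\[
\|A_n\cdots A_1v\|^2\le(1+t/4)^n\|v\|^2,\qquad\|A'_1\cdots A'_nw\|^2\le(1+t/4)^n\|w\|^2 .
\]
On the other hand $\operatorname{Re}(A'_jA_j)\ge1+t-t^2K^2$, so $\|E_j\|\le(1+3t/4)^{-1}$ on $\cL$. Therefore
\begin{equation}\label{eq:W}
|\langle Wv,w\rangle|\le\Big(\frac{1+t/4}{1+3t/4}\Big)^n\|v\|\|w\|\le e^{-tn/3}\|v\|\|w\|=e^{-br}\|v\|\|w\| .
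\end{equation}

It remains to prove that for every $\omega$ and every $u\in L^2(N)$,
\begin{equation}\label{eq:reorder}
\|u-W(\omega)u\|\le e^{-r}\|u\|+C^r\|u\|_{H^{-1}} .
\end{equation}
The operators $W(\omega)$ and $1=\prod_jA'_jA_jA_j^{-1}(A'_j)^{-1}$ are products of the same $4n$ factors, each of norm at most $4/3$. Each $t\Phi^*_j(\omega)$ is a scalar plus a combination, with bounded coefficients, of $m$ operators $g_*B_i$. By [S1], these maps $g$ satisfy $\|g^{\pm1}\|_{C^{1+\alpha}}\le C^r$.

Replace each $g_*B_i$ by its approximation from Lemma \ref{lem:smooth}, with $\Gamma=C_1^r$. For $C_1$ large, the new factors have norm at most $3/2$, and $W(\omega)$ changes by at most $e^{-r}$.

Let $Q$ be any product of at most $4n$ of the new factors. The Leibniz rule, with the Neumann series for the inverse factors, gives $\|[Q^*,Z_j]\|\le C^r$. So $Q^*$ has norm at most $C^r$ on $H^1$, and $Q$ has norm at most $C^r$ on $H^{-1}$. By Lemma \ref{lem:smooth} and the identity $[P,Q^{-1}]=-Q^{-1}[P,Q]Q^{-1}$, the commutator of any two factors maps $H^{-1}$ to $L^2$ with norm at most $C^r$.

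Exchanging two adjacent factors thus changes the whole product by at most $C^r$, as a map from $H^{-1}$ to $L^2$. At most $8n^2$ exchanges lead from one order to the other. This proves \eqref{eq:reorder}, and with \eqref{eq:W} the lemma.
\end{proof}

\subsection{Loss of memory}

\begin{lem}\label{lem:key}
There is an integer $2\le q\le C$ such that for every positive multiple $r$ of $2k$,
\[
\|(1-\Pi^u_{qr})\Pi^s_r\Pi^u_0\|\le6e^{-br}.
\]
\end{lem}

\begin{proof}
Let $v\in\cU_0$ be a unit vector. For each past $\omega_{<0}$ choose an admissible future, depending only on $\omega_{-1}$. On the fiber over the resulting sequence, split $v$ by the spectral projection of $\Delta$ onto $[0,\Xi^2]$. Extend the two parts by the local unstable holonomies. We get $v=v^{\rm lo}+v^{\rm hi}$, with both terms in $\cU_0$ and of norm at most $1$. By [S1] and the Sobolev inequality,
\[
\|v^{\rm hi}\|_{-1}\le C/\Xi,\qquad\|v^{\rm lo}(\omega)\|_{C^1}\le C\,\Xi^{\dim N+1}\|v(\omega)\|_{L^2}.
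\]
Take $\Xi=C_2^r$ with $C_2$ large. Lemma \ref{lem:high} gives $\|\Pi^s_rv^{\rm hi}\|\le3e^{-br}$.

Now let $u=\Pi^s_rv^{\rm lo}$ and $\omega'\sim^u_{qr}\omega$. Given $\bar\omega\sim^s_r\omega$, let $\bar\omega'$ agree with $\bar\omega$ before time $r$ and with $\omega'$ from time $r$ on. Then $\bar\omega'\sim^u_{qr}\bar\omega$. Compare the two points
\[
h^s_{\omega\bar\omega}z\qquad\text{and}\qquad h^u_{\bar\omega'\bar\omega}\,h^s_{\omega'\bar\omega'}\,h^u_{\omega\omega'}z
\]
of the fiber over $\bar\omega$. They are joined by four holonomy steps. By [S2], after $(q+1)r/2$ iterates each step has length at most $C\lambda^{(q-1)r/2}$. Pulling back along the fiber, we see that the two points are within $C(\nu/\lambda)^{r/2}(\lambda\nu)^{qr/2}$ of each other.

Use \eqref{eq:proj}, the invariance of $v^{\rm lo}$ under $h^u_{\bar\omega'\bar\omega}$, its $C^1$ bound, and (G2). For some $\theta_1<1$, and with $C$ independent of $q$,
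\[
|u(\omega',h^u_{\omega\omega'}z)-u(\omega,z)|\le C^r\theta_1^{qr}\int\|v(\bar\omega)\|_{L^2}\,d\mu(\bar\omega\mid\omega_{\ge r}).
\]
Averaging over $\omega'$ gives $\|u-\Pi^u_{qr}u\|\le C^r\theta_1^{qr}$. This is at most $e^{-r}$ for large $q$. The total is at most $4e^{-br}$; the larger constant in the statement leaves room for Section \ref{sec:induced}.
\end{proof}

\subsection{A renewal inequality}
Let $r_1$ be the least multiple of $2k$ with $br_1\ge2+\log(100/\delta)$. Then $32kK^2\le r_1\le CkK^2$, so $\rho(r_1)\le1-\delta$ by Lemma \ref{lem:gap}. Put
\[
r_i=2^{i-1}r_1,\qquad s_0=0,\qquad s_i=s_{i-1}+qr_i=(2^i-1)qr_1 .
\]
The choice of $r_1$ gives
\begin{equation}\label{eq:sum}
18\sum_{i\ge1}e^{-br_i+2^i}\le\delta/4 .
\end{equation}

Starting from a unit vector $v_0\in\cU_0$, define
\[
u_i=\Pi^s_{s_{i-1}+r_i}v_{i-1},\qquad y_i=\Pi^u_{s_i}u_i,\qquad v_i=v_{i-1}-y_i .
\]
Both $y_i$ and $v_i$ lie in $\cU_{s_i}$. For $p\ge s_i$ we have $\Pi^s_pv_i=\Pi^s_p(u_i-y_i)$. So Lemma \ref{lem:key}, shifted by $s_{i-1}$, yields
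\begin{equation}\label{eq:rest}
\|\Pi^s_pv_i\|\le6e^{-br_i}\|v_{i-1}\|\qquad(p\ge s_i).
\end{equation}
In particular $\|y_{i+1}\|\le\|u_{i+1}\|\le6e^{-br_i}\|v_{i-1}\|$, while $\|y_1\|\le1-\delta$. By induction and \eqref{eq:sum}, $\|v_i\|\le3$ for all $i$.

Given $n\ge s_1$, take the largest $I$ with $s_I\le n$, and apply $\Pi^s_n$ to $v_0=y_1+\dots+y_I+v_I$. Bound the last term by \eqref{eq:rest}. With the convention $\rho(p)=1$ for $p<0$, we obtain
\[
\rho(n)\le(1-\delta)\,\rho(n-s_1)+18\sum_{i\ge1}e^{-br_i}\rho(n-s_{i+1}).
\]
Let $\gamma=\delta/(2s_1)$, so that $\gamma s_{i+1}\le2^i$. The bound $\rho(n)\le e^{\delta/2}e^{-\gamma n}$ is trivial for $n\le s_1$. It follows for all $n$ by induction, because \eqref{eq:sum} gives
\[
(1-\delta)e^{\gamma s_1}+18\sum_{i\ge1}e^{-br_i+\gamma s_{i+1}}\le e^{-\delta/2}+\delta/4\le1 .
\]
Finally, $\gamma\ge c/(kK^2)\geq c'\eta^2/k$. This proves Proposition \ref{prop:mix}. \qed

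\subsection{Countably many symbols: proof of Theorem A$'$}\label{sec:induced}
The return map is a skew-product over the full shift on the return words. Its local holonomies are those of $\cF$, and the others are defined by equivariance. The family of Proposition \ref{prop:typ} is homoclinic for this shift too.

Permuting return words preserves their total length. So on small cylinders around the $\omega^i$, the maps $G^u_\omega$, $G^s_\omega$ and $g_i$ of the return map are those of $\cF$. Thus [C] passes to the return map, for $F_{\eps,f}$ and for the nearby symplectomorphisms.

Lemmas \ref{lem:fields} and \ref{lem:gap}, and the first part of Lemma \ref{lem:rho}, use neither a finite alphabet nor bounds on the fiber maps. Properties (G1)--(G3) are trivial for a Bernoulli measure. This proves the $K$-property.

Suppose now that the return time has an exponential moment. Let $\Omega_r$ be the event that the words in positions $0,\dots,r-1$ have total length more than $C_3r$. For $C_3$ large, $\mu(\Omega_r)\le e^{-6r}$. For $v\in\cU_0$ the norm $\|v(\omega)\|_{L^2}$ depends only on the past, so $\|1_{\Omega_r}v\|\le e^{-3r}\|v\|$.

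Outside $\Omega_r$, all the bounds $C^r$ in Lemmas \ref{lem:high} and \ref{lem:key} remain valid. For the four-step loop, note that the positions from $r$ to $qr$ account for at least $(q-1)r$ iterates of $F$. On $\Omega_r$ we replace \eqref{eq:reorder} by $\|1-W\|\le1+2^r$, and in Lemma \ref{lem:key} we discard $1_{\Omega_r}v^{\rm lo}$. Each change costs at most $e^{-r}\|v\|$, so Lemma \ref{lem:key} still holds. The renewal inequality and Lemma \ref{lem:rho} now give exponential mixing of all orders. \qed

\appendix

\section{Optimality of the exponent}

\begin{prop}\label{prop:sharp}
Assume {\rm[H]} with $H_N=0$. For every $f\in\mathcal H^\omega$ and every Gibbs measure there are $\varphi\in C^\infty(N)$ and $c>0$ such that, for all small $\eps\neq0$,
\[
\mathrm{Cov}_{\mathfrak m}(\varphi,\varphi\circ F_{\eps,f}^n)\ge c\qquad\text{for }0\le n\le c\,\eps^{-2}/|\log|\eps|| .
\]
\end{prop}

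\begin{proof}
Let $\bar f(z)=\int\hat f(\pi\omega,z)\,d\mu(\omega)$. Take $\varphi=\bar f$ if this function is not constant, and any non-constant $\varphi$ otherwise. Since $\pr\circ\phi_\omega=\id+O(\eps^2)$, we may regard $\varphi$ as a function on $\Sigma\times N$. By \eqref{eq:taylor},
\[
\varphi\circ\cF-\varphi=\eps w+O(\eps^2),\qquad w(\omega,\cdot)=Y_0(\omega)\varphi .
\]
Because $\varphi$ Poisson commutes with $\bar f$, we have $\int w(\omega,z)\,d\mu(\omega)=0$ for every $z$.

A holonomy with $\omega\sim^u_{-k}\omega'$ moves points by $O(k|\eps|)$. Take $k=\lceil C|\log|\eps||\rceil$ with $C$ large. By (G1) and the H\"older continuity of $w$, both $\Pi^u_{-k}w$ and $w-\Pi^u_kw$ are $O(k|\eps|)$. Two translates of $(\Pi^u_k-\Pi^u_{-k})w$ by powers of $\cF$ are orthogonal when the powers differ by at least $2k$. Therefore
\[
\|\varphi\circ\cF^n-\varphi\|_{L^2}\le C\big(|\eps|\sqrt{nk}+nk\eps^2\big).
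\]
In the stated range this is less than half the standard deviation of $\varphi$, provided $c$ is small.
\end{proof}

\end{document}
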